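# A short proof of the zero-error lower bound for the pointer function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radhakrishnan and Sanyal proved that the Göös–Pitassi–Watson pointer function on an $r\times s$ array has zero-error randomized query complexity $\widetilde\Omega(r+s\sqrt r)$. We give a short proof that uses one union bound, Hall's theorem and linearity of expectation. It yields the sharper bound $\Omega\big(r+s\sqrt{r/\log s}\big)$ for all $r\ge1$ and $s\ge2$.

## 1. Introduction

An input to the pointer function $f=\mathsf{GPW}^{r\times s}$ of Göös, Pitassi and Watson [2] is an array with $r$ rows and $s$ columns. Each cell holds a pair (bit, pointer), where the pointer is either the address of a cell or the null value $\bot$. A *0-cell* is a cell whose bit is 0. We have $f(X)=1$ if and only if:

1. exactly one column has all its bits equal to 1;
2. exactly one cell $p_0$ of that column has a non-null pointer;
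3. following pointers from $p_0$ for $s-1$ steps visits one 0-cell in each of the other columns.

Let $R_0(f)$ be the least worst-case expected number of queries made by a randomized algorithm that always computes $f$ correctly. We let a query reveal a whole cell. Lower bounds in this model also hold for bit queries.

### Previous results

Ambainis et al. [1] used variants of $f$ to separate $R_0$ almost quadratically from deterministic query complexity. They left open whether $f$ itself does so. Mukhopadhyay and Sanyal [4] proved $R_0(\mathsf{GPW}^{s\times s})=\widetilde O(s^{3/2})$, and their algorithm extends to give $R_0(f)=\widetilde O(r+s\sqrt r)$ (see [6]).

Radhakrishnan and Sanyal [6] proved the matching lower bound $R_0(f)=\widetilde\Omega(r+s\sqrt r)$; see also the journal article [5]. As written, the argument of [6] gives $\Omega(r+s\sqrt r/\log^5 s)$. We know of no other approach to this lower bound.

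### What is new

We give a simpler, self-contained proof, which also loses a smaller logarithmic factor.

**Theorem.** *For all $r\ge1$ and $s\ge2$,*
$$
R_0(\mathsf{GPW}^{r\times s})\ \ge\ \max\left\{r,\ \ s,\ \ \frac34\Big\lfloor \frac s5\Big\rfloor\Big\lfloor\sqrt{\frac{r}{6\ln s}}\Big\rfloor\right\}.
$$
*In particular, $R_0(\mathsf{GPW}^{r\times s})=\Omega\big(r+s\sqrt{r/\log s}\big)$.*

We keep the outline of [6]. Some columns contain sparse random 0-cells that point into an all-zero region. If few cells have been read, Hall's theorem is used to stitch existing pointer chains together into a 1-input. Joining chains through unread cells goes back to the adversary argument of [2].

Most of the work in [6] goes into verifying Hall's condition. There, the all-zero region is divided into bands at about $\log s$ different scales, and a random permutation is hidden in each row of each band. Two expansion claims are proved, and then four kinds of unusable pointer are bounded separately. This takes several Chernoff bounds, one of them for adaptively dependent variables.

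Three changes remove these steps.

- **One pair of rows at a time.** We use only about $\sqrt{r/\log s}$ pairs of rows, called *tracks*. We show that a certificate must contain either a 0-cell from every sparse column or $\Omega(s)$ cells of a typical track.
- **Two directions.** The two rows of a track point in opposite directions. An interval of columns can then be covered wherever a pointer enters it, so no hidden permutations are needed.
- **Intervals determined by the queries.** We cut a track at its unread places, instead of fixing bands in advance. One union bound then gives Hall's condition for all scales and all small query sets at once.

## 2. The random input

Put
$$
n=\lfloor s/5\rfloor,\qquad m=s-n,\qquad g=\Big\lfloor\sqrt{r/(6\ln s)}\Big\rfloor .
$$
The main task is to prove $R_0(f)\ge\frac34 gn$, and for this we may assume $n,g\ge1$. Note that $m\ge 4n$ and $r\ge 6g^2\ln s\ge 2g$.

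The random input $X$ has $m$ *ring columns*, indexed by $\mathbb Z_m$, and $n$ *source columns*.

**Ring columns.** This part of the input is fixed, and all its bits are 0. Group its first $2g$ rows into $g$ pairs, called *tracks*. In column $a\in\mathbb Z_m$, track $t$ has two cells, $R^t_a$ and $L^t_a$, with pointers
$$
R^t_a\to R^t_{a+1},\qquad L^t_a\to L^t_{a-1}.
$$
All other pointers in the ring columns are $\bot$.

**Source columns.** The cells of these columns, called *source cells*, are independent. Each is $(1,\bot)$ with probability $1-1/g$. Otherwise it is a 0-cell pointing to $R^t_a$, where $(t,a)$ is uniform in $[g]\times\mathbb Z_m$.

For a set $K$ of source columns, let $N_t(K)$ be the set of $a\in\mathbb Z_m$ such that some cell in a column of $K$ points to $R^t_a$.

An *arc* is a set of $w$ cyclically consecutive elements of $\mathbb Z_m$, where $0\le w<m$. The empty set is an arc, and there are at most $m^2$ arcs.

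Call track $t$ **good** if $N_t(K)\not\subseteq U$ whenever $K$ is a set of $k\ge1$ source columns and $U$ is a union of $k$ arcs with $|U|\le m/2$.

**Lemma 1.** *Each track is good with probability at least $3/4$.*

*Proof.* Fix $t$, and fix $k,K,U$ as in the definition. Each of the $rk$ cells in the columns of $K$ independently points to some $R^t_a$ with $a\notin U$ with probability at least $1/(2g^2)$. Hence
$$
\Pr[N_t(K)\subseteq U]\le e^{-rk/(2g^2)}\le s^{-3k}.
$$
For each $k$ there are at most $(nm^2)^k\le(s^3/5)^k$ pairs $(K,U)$. So the track fails to be good with probability at most $\sum_{k\ge1}5^{-k}=1/4$. ∎

## 3. What a certificate must contain

A set $Q$ of cells is a *certificate* for $X$ if $f(X')=f(X)$ for every input $X'$ that agrees with $X$ on $Q$. The next lemma is deterministic.

**Lemma 2.** *Suppose track $t$ is good in $X$. Then $f(X)=0$. Moreover, if a certificate $Q$ for $X$ contains $q_t$ cells of track $t$ and $z$ source 0-cells, then*
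$$q_t+z\ge n.$$

*Proof.* Taking $k=1$ and $U=\emptyset$ shows that every source column contains a 0-cell. So does every ring column, and hence $f(X)=0$.

Suppose that $q_t+z<n$. Since $z<n$, some source column $v^*$ has none of its 0-cells in $Q$. We will change $X$ outside $Q$ to obtain a 1-input whose all-1 column is $v^*$. We drop the superscript $t$.

**Step 1: cut the ring.** View $\mathbb Z_m$ as a cycle. Keep the edge $\{a,a+1\}$ if $R_a\in Q$ or $L_{a+1}\in Q$, and delete it otherwise. Each cell of the track is associated with just one edge, so at most $q_t<n$ of the $m\ge4n$ edges are kept. The connected components are therefore arcs, which we call *blocks*. They have two properties.

- **(i)** If $\{a,a+1,\dots,b\}$ is a block, then $L_a\notin Q$ and $R_b\notin Q$. This is because both edges leaving the block were deleted.
- **(ii)** Any $j$ blocks contain at most $j+n$ points in total. This is because a block of $w$ points contains $w-1$ kept edges.

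**Step 2: match source columns to blocks.** Join a source column $v$ to each block that meets $N_t(\{v\})$. Suppose a set $K$ of $k$ source columns were joined to fewer than $k$ blocks. The union $U$ of those blocks contains $N_t(K)$. It is a union of $k$ arcs, some of them empty, and by (ii),
$$|U|\le k+n\le 2n\le m/2.$$
This contradicts goodness.

Thus any $k$ source columns are joined to at least $k$ blocks. By Hall's theorem [3], all the source columns can be matched to distinct blocks to which they are joined. Discard the pair containing $v^*$ from this matching.

**Step 3: cover the columns by chains.** For each block $\{a,\dots,b\}$, we select one or two pointer chains that are already present in $X$.

If the block is unmatched, select $R_a\to\cdots\to R_b$.

If it is matched to $v$, some 0-cell $x$ of column $v$ points to a cell $R_c$ with $c$ in the block. Select
$$
x\to R_c\to\cdots\to R_b
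\qquad\text{and, if } c\ne a,\qquad
L_{c-1}\to\cdots\to L_a .
$$

```
                                 x
                                 |
                                 v
                                R_c --> ... --> [R_b]
   [L_a] <-- ... <-- L_(c-1)                          [ ] = not in Q
```

The selected chains consist of 0-cells. Together they contain exactly one cell from each column other than $v^*$. By (i), each of them ends at a cell outside $Q$.

**Step 4: join the chains.** List the chains in any order. Redirect the last cell of each chain to the first cell of the next, and give the last cell of the final chain the pointer $\bot$. In column $v^*$, overwrite every 0-cell with $(1,\bot)$. Then let one of these overwritten cells point to the first cell of the first chain.

Only cells outside $Q$ have changed. Now $v^*$ is the only all-1 column, it has exactly one non-null pointer, and that pointer leads through one 0-cell in each other column. The new input has value 1, contradicting the assumption that $Q$ is a certificate for $X$. ∎

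## 4. Proof of the theorem

**The main bound.** Run a zero-error algorithm on the random input $X$, and let $Q$ be the set of cells it reads. Since the algorithm never errs, $Q$ is a certificate for $X$. Define $q_1,\dots,q_g$ and $z$ as in Lemma 2, and let $y$ be the number of source cells in $Q$. Expectations are over both $X$ and the algorithm's coins.

By Lemmas 1 and 2,
$$
\mathbb E[q_t+z]\ge\tfrac34 n\qquad\text{for every } t\in[g].
$$

Whether a given source cell $x$ is read is determined by the coins and the other cells, so it is independent of the contents of $x$. Thus $\Pr[x\in Q\text{ and }x\text{ is a 0-cell}]=\Pr[x\in Q]/g$. Summing over source cells gives $\mathbb E[y]=g\,\mathbb E[z]$.

The tracks are disjoint from one another and from the source columns. Therefore
$$
\mathbb E|Q|\ \ge\ \sum_{t=1}^g\mathbb E[q_t]+\mathbb E[y]\ =\ \sum_{t=1}^g\mathbb E[q_t+z]\ \ge\ \tfrac34\,gn .
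$$
Some fixed input has at least this expected cost, so $R_0(f)\ge\frac34gn$.

**The bounds $s$ and $r$.** Let $r\ge1$ and $s\ge2$ be arbitrary. Fill the first row with a cycle of 0-cells $u_1\to u_2\to\cdots\to u_s\to u_1$, where $u_j$ lies in column $j$. Fill all other cells with $(1,\bot)$. This is a 0-input, and flipping the bit of any $u_j$ makes it a 1-input. So all $s$ of these cells must be read.

Now replace $u_1$ by $(1,\bot)$. This is again a 0-input, and pointing any cell of column 1 at $u_2$ makes it a 1-input. So all $r$ cells of column 1 must be read. Hence $R_0(f)\ge\max\{r,s\}$.

**The asymptotic form.** If $n,g\ge1$, each floor loses at most a factor of 2, so $gn=\Omega\big(s\sqrt{r/\log s}\big)$. Otherwise $s\le4$ or $r<6\ln s$. In both cases $s\sqrt{r/\log s}=O(r+s)$, and the bound $\max\{r,s\}$ suffices. ∎

**Remark (one-sided error).** The same asymptotic bound holds for algorithms that always output 1 on 1-inputs and output 0 with probability at least $1/2$ on each 0-input. Whenever such an algorithm outputs 0, the cells it has read form a certificate. The proof uses certificates only for 0-inputs, so each of the three bounds loses at most a factor of 2.
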